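\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Exact Sampling Under Campbell Cost via a Union Bound and Coin Tosses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fan and Wagner proved that the least Campbell cost of selecting a $P$-distributed sample from a shared i.i.d.\ $Q$-sequence equals the R\'enyi channel simulation divergence $R_\alpha(P\|Q)$, up to a constant that depends only on $\alpha$. We give a short elementary proof, in the same generality and with a smaller constant. Both directions compare the selected index with a single distribution $q$ on the integers. A union bound shows that no exact sampler has an index more concentrated than $q$. A coin-tossing rule gives an exact sampler whose index is a draw from $q$ paired with an independent geometric variable. We also shorten the proof of their $\frac12\log n+O(1)$ redundancy formula for product distributions.
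\end{abstract}

\section{Introduction}

In exact sampling, two parties hold the same list of independent draws from a distribution $Q$. One of them must point to an entry in such a way that the chosen entry has a prescribed distribution $P$. The task is the basic step of one-shot channel simulation \cite{harsha,sfrl}, and its cost is the number of bits needed to name the entry. Campbell's criterion \cite{campbell} measures this cost by an exponential moment of the codeword length.

Fan and Wagner \cite{fan} recently determined the optimal Campbell cost up to an additive constant. Their converse rests on the subadditivity theorem for Choquet integrals. Their achievability proof runs a race among infinitely many marked Poisson processes, and then uses a recursive estimate to pass from a sum to an integral.

This paper proves the same theorem without these three tools. We keep one idea from \cite{fan}, which is to cut the likelihood ratio into layers of height one. The masses $q_1,q_2,\ldots$ of the layers then govern the problem directly. For every exact sampler, any $m$ indices together have probability at most $q_1+\cdots+q_m$. Conversely, some exact sampler has index probabilities exactly $2^{-i}q_m$, $i,m\geq1$. Each of these facts is a single computation.

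\noindent\emph{Notations.} The positive integers are denoted by $\mathbb N_1$. We write $\log$ and $\ln$ for the binary and natural logarithms. Sums and integrals of non-negative terms may equal $+\infty$.

\section{Problem Formulation}

Let $P\ll Q$ be probability measures on an arbitrary measurable space $(\mathcal U,\mathcal F)$, and fix a version $R:\mathcal U\to[0,\infty)$ of $\mathrm dP/\mathrm dQ$. Let $U_1,U_2,\ldots$ be i.i.d.\ with law $Q$. An \emph{exact sampler} is a random index $K\in\mathbb N_1$ with $U_K\sim P$. As in \cite{fan}, it may depend on the whole sequence and on further randomness held by the sender.

Fix $t>0$ and put $\alpha=1/(1+t)$. If $K$ is sent with a uniquely decodable binary code having codeword lengths $\ell(k)$, its Campbell cost and its R\'enyi entropy are
\[
L(t)=\frac1t\log\E\big[2^{t\ell(K)}\big],\qquad
H_\alpha(K)=\frac{1}{1-\alpha}\log\sum_k p_k^\alpha,\qquad p_k=\Prob(K=k).
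\]
Campbell's coding theorem \cite{campbell} says that every such code has $L(t)\geq H_\alpha(K)$, and that some prefix code has $L(t)<H_\alpha(K)+1$ if $H_\alpha(K)<\infty$.\footnote{On a countable alphabet, as on a finite one, the first claim follows from H\"older's inequality and $\sum_k2^{-\ell(k)}\leq1$. The second follows by taking $\ell(k)=\lceil-\log(p_k^\alpha/\sum_jp_j^\alpha)\rceil$. Indices with $p_k=0$ are never sent and need no codeword.} It therefore suffices to estimate $\sum_kp_k^\alpha$.

The \emph{width function} $w(h)=Q(R\geq h)$, $h\geq0$, is non-increasing, takes values in $[0,1]$, and integrates to $\E_Q[R]=1$. The \emph{R\'enyi channel simulation divergence} \cite{fan} is
\[
R_\alpha(P\|Q)=\frac{1}{1-\alpha}\log W,\qquad W:=\int_0^\infty w(h)^\alpha\dd h .
\]
Since $w^\alpha\geq w$, we have $W\geq1$.

\section{Existing Results and Contribution Summary}

\subsection{Existing Results}

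For expected length, Goc and Flamich \cite{goc} showed that the differential entropy of $w$ gives the cost of causal rejection sampling within a constant. For the Campbell cost, Hill, Alajaji, and Linder \cite{hill} obtained upper and lower bounds in terms of R\'enyi divergences of different orders. The main theorem of Fan and Wagner \cite[Theorems~1 and~2]{fan} closes this gap. It states that
\begin{equation}
\label{eq:fw}
R_\alpha(P\|Q)\leq L(t)<R_\alpha(P\|Q)+\frac{1}{1-\alpha}\log\frac{1}{\alpha(2^\alpha-1)}+1 .
\end{equation}
The lower bound holds for every exact sampler and code. The upper bound holds for some exact sampler and prefix code whenever $W<\infty$.

Flamich, Hill, Alajaji, and Linder \cite{flamich} independently obtained a constant-gap theorem for the Campbell cost of simulating a channel. Li \cite{li} gave a short proof of a constant-gap achievability bound for expected length, using the Poisson functional representation. In both works the code may depend on the common randomness, so the quantity bounded is a conditional entropy. Its minimum is zero when there is only one target $P$. By contrast, \eqref{eq:fw} concerns one fixed code for the index $K$.

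\subsection{Contributions}

We prove \eqref{eq:fw} by establishing the chain
\[
W\;\leq\;\sum_m q_m^\alpha\;\leq\;\inf_K\sum_kp_k^\alpha\;\leq\;\frac{1}{2^\alpha-1}\sum_mq_m^\alpha\;\leq\;\frac{2-\alpha}{2^\alpha-1}\,W,
\]
where the infimum runs over exact samplers. Since $2-\alpha<1/\alpha$, this improves the constant in \eqref{eq:fw}.

The two outer inequalities are proved in Section~\ref{sec:layers}. There, the monotonicity of $x^\alpha-\alpha x$ replaces the recursion of \cite[Lemma~2]{fan}.

In Section~\ref{sec:converse}, a union bound replaces the Choquet integral. The argument is in the spirit of the moment converse of Liu and Verd\'u \cite{liu}, which was applied to sorted indices in \cite{hill}. The expected-length converse in \cite{flamich} makes a related comparison through the bathtub principle and an integral representation, and \cite{li} uses majorization to analyze a particular channel.

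In Section~\ref{sec:achievability}, a telescoping product replaces the Poisson race. The coin biases are those of Alaei's solution to the ``magician's problem'' in online selection \cite{alaei}; see also \cite[Appendix~A.1]{lee}. Greedy rejection sampling \cite{harsha} similarly divides by the probability of not having stopped. Our observation is that Alaei's rule, applied to the layers of $R$ and repeated, is an exact sampler whose index law is a product.

Section~\ref{sec:asymptotic} treats the asymptotic result \cite[Theorem~3]{fan}. It is not needed for \eqref{eq:fw}.

\section{Discretized R\'enyi Channel Simulation Divergence}
\label{sec:layers}

Following \cite{fan}, define for $m\in\mathbb N_1$ the $m$-th layer of $R$ and its mass,
\[
g_m:=\min\{R,m\}-\min\{R,m-1\}=\int_{m-1}^m\mathbf 1\{R\geq h\}\dd h,\qquad
q_m:=\E_Q[g_m]=\int_{m-1}^m w(h)\dd h .
\]
Then $0\leq g_m\leq1$, $\sum_mg_m=R$, and $\sum_mq_m=1$. We write
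\begin{equation}
\label{eq:sm}
s_m:=q_1+\cdots+q_m=\E_Q[\min\{R,m\}],\qquad s_0:=0 .
\end{equation}

\begin{proposition}
\label{prop:layers}
We have $\;W\leq\sum_mq_m^\alpha\leq W+1-\alpha\leq(2-\alpha)W$.
\end{proposition}

\begin{proof}
The first inequality is Jensen's inequality on each interval $[m-1,m]$, and the last follows from $W\geq1$. For the middle one, note that $\phi(x)=x^\alpha-\alpha x$ is non-negative and non-decreasing on $[0,1]$. We have $q_1\leq1$, and $q_{m+1}\leq w(h)$ for $h\in[m-1,m]$. Hence
\[
\sum_mq_m^\alpha-\alpha=\sum_m\phi(q_m)\leq\phi(1)+\int_0^\infty\phi(w(h))\dd h=(1-\alpha)+(W-\alpha). \qedhere
\]
\end{proof}

\section{Converse}
\label{sec:converse}

We use the classical fact that $\sum_m a_m^\alpha$ is Schur concave \cite{marshall}. We include a proof that also covers infinite sequences.

\begin{lemma}
\label{lem:schur}
Let $a_1\geq a_2\geq\cdots$ be a finite or infinite sequence of positive numbers with sum one, and let $b$ be a probability distribution on $\mathbb N_1$. If $a_1+\cdots+a_m\leq b_1+\cdots+b_m$ whenever $a_m$ is defined, then $\sum_mb_m^\alpha\leq\sum_ma_m^\alpha$.
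\end{lemma}

\begin{proof}
By hypothesis, $b$ is supported on the index set of $a$ and is stochastically smaller than $a$. The function $m\mapsto a_m^{\alpha-1}$ is non-decreasing, so $\sum_mb_ma_m^{\alpha-1}\leq\sum_ma_m^\alpha$. Now sum the tangent-line bound $b_m^\alpha\leq\alpha\,b_ma_m^{\alpha-1}+(1-\alpha)a_m^\alpha$ over $m$.
\end{proof}

\begin{theorem}
\label{thm:converse}
Every exact sampler and uniquely decodable code satisfy $L(t)\geq H_\alpha(K)\geq R_\alpha(P\|Q)$.
\end{theorem}

\begin{proof}
Let $B$ be any set of $m$ indices. If $K\in B$, then either $R(U_K)\leq m$, or $R(U_k)>m$ for some $k\in B$. Since $U_K\sim P$ and $U_k\sim Q$, the union bound and \eqref{eq:sm} give
\[
\Prob(K\in B)\leq P(R\leq m)+m\,Q(R>m)=\E_Q[\min\{R,m\}]=q_1+\cdots+q_m .
\]
Apply Lemma~\ref{lem:schur} with $b=q$ and with $a$ the positive $p_k$ in non-increasing order. Together with Proposition~\ref{prop:layers}, it yields $\sum_kp_k^\alpha\geq\sum_mq_m^\alpha\geq W$. Thus $H_\alpha(K)\geq R_\alpha(P\|Q)$, and $L(t)\geq H_\alpha(K)$ is Campbell's theorem.
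\end{proof}

\section{Achievability by Coin Tossing}
\label{sec:achievability}

Arrange the shared samples in an array $(X_{i,m})_{i,m\in\mathbb N_1}$ through a fixed bijection, say $X_{i,m}=U_{2^{i-1}(2m-1)}$. Using an independent coin for each entry, the sender \emph{marks} $X_{i,m}$ with probability
\[
\frac{g_m(X_{i,m})}{2-s_{m-1}} .
\]
This is at most one because $g_m\leq1\leq2-s_{m-1}$. Let $I$ be the first row that contains a mark, and let $M$ be the first marked position in that row. The sender transmits the index $K=2^{I-1}(2M-1)$ of this entry.

\begin{theorem}
\label{thm:achievability}
This sampler is exact. If $W<\infty$, then some prefix code for $K$ satisfies
\[
L(t)<H_\alpha(K)+1\leq R_\alpha(P\|Q)+c_\alpha+1,\qquad c_\alpha:=\frac{1}{1-\alpha}\log\frac{2-\alpha}{2^\alpha-1}.
\]
\end{theorem}

\begin{proof}
The first $m$ entries of a given row are all unmarked with probability
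\[
\prod_{j=1}^m\Big(1-\frac{q_j}{2-s_{j-1}}\Big)=\prod_{j=1}^m\frac{2-s_j}{2-s_{j-1}}=\frac{2-s_m}{2}.
\]
Since $s_m\to1$, the whole row is unmarked with probability $1/2$. The rows are independent, so $K$ is defined almost surely, and for $A\in\mathcal F$,
\begin{equation}
\label{eq:joint}
\Prob(I=i,\,M=m,\,U_K\in A)=2^{-(i-1)}\cdot\frac{2-s_{m-1}}{2}\cdot\int_A\frac{g_m}{2-s_{m-1}}\dd Q=2^{-i}\int_Ag_m\dd Q .
\end{equation}
Summing \eqref{eq:joint} over $i$ and $m$ gives $\Prob(U_K\in A)=\int_AR\dd Q=P(A)$, so the sampler is exact. Taking $A=\mathcal U$ shows that the index probabilities are $2^{-i}q_m$. By Proposition~\ref{prop:layers},
\begin{equation}
\label{eq:powersum}
\sum_kp_k^\alpha=\frac{1}{2^\alpha-1}\sum_mq_m^\alpha\leq\frac{2-\alpha}{2^\alpha-1}\,W .
\end{equation}
Take logarithms and apply Campbell's theorem.
\end{proof}

Since $\alpha(2-\alpha)<1$, Theorems~\ref{thm:converse} and~\ref{thm:achievability} prove \eqref{eq:fw}.

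\begin{remark}
The upper bound in \cite{fan} is stated for a particular sampler, and Theorem~\ref{thm:achievability} holds for that sampler as well. There, column $m$ carries the arrival times $T_{1,m}<T_{2,m}<\cdots$ of its own independent unit-rate Poisson process. The entry $X_{i,m}$ is marked with probability $g_m(X_{i,m})$, and the earliest marked entry is selected. The marked arrivals outside column $m$ form a Poisson process of rate $1-q_m$, independent of that column. So, in agreement with the index law found in \cite{fan}, the probability in \eqref{eq:joint} becomes
\[
(1-q_m)^{i-1}\,\E\big[e^{-(1-q_m)T_{i,m}}\big]\int_Ag_m\dd Q=\theta_m(1-\theta_m)^{i-1}\int_Ag_m\dd Q,\qquad\theta_m:=\frac{1}{2-q_m}\geq\frac12 .
\]
Summing gives exactness. Lemma~\ref{lem:schur} with $a_i=2^{-i}$ and $b_i=\theta_m(1-\theta_m)^{i-1}$ gives \eqref{eq:powersum} with ``$\leq$'' in place of ``$=$''.
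\end{remark}

\begin{remark}
As $\alpha\downarrow0$, we have $c_\alpha=\log(1/\alpha)+O(1)$, whereas the constant in \eqref{eq:fw} is $2\log(1/\alpha)+O(1)$. The smaller growth rate is optimal. Take $Q(A)=1/2$ and $P=Q(\,\cdot\mid A)$, so that $R_\alpha(P\|Q)=1$. An exact sampler must select a point of $A$, so any $m$ indices have total probability at most $1-2^{-m}$. Lemma~\ref{lem:schur} with $b_m=2^{-m}$ gives $\sum_kp_k^\alpha\geq1/(2^\alpha-1)$. Since $\log(2-\alpha)\leq(1-\alpha)\log e$, every exact sampler for this pair has $H_\alpha(K)\geq R_\alpha(P\|Q)+c_\alpha-\log(2e)$, for all $\alpha\in(0,1)$.
\end{remark}

\section{Asymptotic Analysis}
\label{sec:asymptotic}

We now prove \cite[Theorem~3]{fan} under its original hypotheses. Assume that
\begin{equation}
\label{eq:moment}
\E_Q\big[R^{1/\alpha}|\ln R|^r\big]<\infty\quad\text{for some $r\geq2$ with $r>t$},
\end{equation}
where the integrand is zero on $\{R=0\}$. Then $Z:=\E_Q[R^{1/\alpha}]$ is finite, and the R\'enyi divergence of order $1/\alpha$ is $D_{1/\alpha}(P\|Q)=\frac{\alpha}{1-\alpha}\log Z$. Let $Y$ have the law of $\ln R$ under the tilted measure $Z^{-1}R^{1/\alpha}\dd Q$. By \eqref{eq:moment}, $\E|Y|^r<\infty$. Write $\mu$ and $V$ for the mean and variance of $Y$.

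The opening change of measure below is that of \cite{fan}. After it, a standard weighted H\"older inequality (see, e.g., \cite{reeves}) replaces their dyadic decomposition. Esseen's smoothing method \cite{esseen}, written out in full, replaces their appeal to the Kolmogorov--Rogozin inequality. Like \cite{fan}, we use Rosenthal's inequality \cite{rosenthal}, in the following form: if $r\geq2$ and $S_n$ is a sum of $n$ independent copies of $Y$, then $\E|S_n-n\mu|^r\leq C_r\,n^{r/2}\,\E|Y-\mu|^r$.

\begin{theorem}
If \eqref{eq:moment} holds and $V>0$, then
\[
R_\alpha(P^{\otimes n}\|Q^{\otimes n})=nD_{1/\alpha}(P\|Q)+\tfrac12\log n+O(1).
\]
By Theorems~\ref{thm:converse} and~\ref{thm:achievability}, the optimal Campbell cost for $(P^{\otimes n},Q^{\otimes n})$ has the same expansion.
\end{theorem}

\begin{proof}
Let $\xi$ be independent of $S_n$ with density $\kappa(x)=\alpha^{-1}e^{-x/\alpha}\mathbf 1\{x\geq0\}$. Then $S_n-\xi$ has density $f_n(z)=\E[\kappa(S_n-z)]$. Changing measure, the width function $w_n$ of the product pair satisfies
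\[
w_n(e^z)=Z^n\,\E\big[e^{-S_n/\alpha}\mathbf 1\{S_n\geq z\}\big]=\alpha Z^ne^{-z/\alpha}f_n(z).
\]
The substitution $h=e^z$ gives $\int_0^\infty w_n^\alpha\dd h=\alpha^\alpha Z^{n\alpha}\int_{\mathbb R}f_n^\alpha\dd z$. It remains to bound $\int f_n^\alpha$ above and below by positive multiples of $n^{(1-\alpha)/2}$.

For the upper bound, put $\rho(z)=(1+|z-n\mu|/\sqrt n)^r$. By H\"older's inequality,
\[
\int f_n^\alpha\leq\big(\E[\rho(S_n-\xi)]\big)^\alpha\Big(\int\rho^{-1/t}\Big)^{1-\alpha}.
\]
The expectation is bounded in $n$ by Rosenthal's inequality, and $\int\rho^{-1/t}=2t\sqrt n/(r-t)$.

For the lower bound, let $\chi$ be the characteristic function of $Y$. Since $|\chi(u)|=1-Vu^2/2+o(u^2)$, there is $\delta>0$ with $|\chi(u)|\leq e^{-Vu^2/4}$ for $|u|\leq\delta$. The function
\[
\psi(x):=\int_{-1}^1(1-|u|)^2e^{\mathrm iux}\dd u=\frac{4(x-\sin x)}{x^3},\qquad\psi(0)=\frac23,
\]
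is continuous and strictly positive, and $x^2\psi(x)\to4$ as $x\to\infty$. Hence $\kappa(x)\leq C\psi(\delta x)$ for some constant $C$ and all $x$. By Fubini's theorem, for every $z$,
\[
f_n(z)\leq C\,\E\big[\psi(\delta(S_n-z))\big]\leq C\int_{-1}^1|\chi(\delta u)|^n\dd u\leq C\int_{\mathbb R}e^{-nV\delta^2u^2/4}\dd u=\frac{C'}{\sqrt n}.
\]
Therefore $f_n^\alpha\geq(\sqrt n/C')^{1-\alpha}f_n$, and integrating gives the lower bound.
\end{proof}

\end{document}
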